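\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[margin=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}

\title[Spectral stability for the fractional $p$-Laplacian]{An elementary proof of spectral stability\\ for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brasco, Parini and Squassina on the convergence, as $s\nearrow 1$, of the variational eigenvalues and eigenfunctions of the fractional $p$-Laplacian. It rests on one inequality for difference quotients, which yields compactness, the exact lower bound for the energies and a uniform $L^\infty$ estimate. No fractional embedding theorem and no result on $\Gamma$-convergence is used.
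\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix $1<p<\infty$ and a bounded open set $\Omega\subset\R^N$ with Lipschitz boundary. Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $\delta_hu=u(\cdot+h)-u$. For $0<s<1$, the Gagliardo semi-norm is given by
\[
[u]^p_{W^{s,p}(\R^N)}=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy=\int_{\R^N}\frac{\|\delta_hu\|_p^p}{|h|^{N+sp}}\,dh .
\]
It is a norm on the space $\widetilde W^{s,p}_0(\Omega)$ of measurable functions which vanish outside $\Omega$ and for which it is finite. Such functions belong to $L^p$, as one sees by restricting $y$ to a ball disjoint from $\Omega$. A nonzero $u\in\widetilde W^{s,p}_0(\Omega)$ is an {\it eigenfunction of $(-\Delta_p)^s$}, with eigenvalue $\lambda$, if
\begin{equation}\label{eqs}
\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+sp}}\,dx\,dy=\lambda\int_\Omega|u|^{p-2}u\,v\,dx
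\end{equation}
for all $v\in\widetilde W^{s,p}_0(\Omega)$. Likewise, a nonzero $u\in W^{1,p}_0(\Omega)$ is an {\it eigenfunction of $-\Delta_p$} if
\begin{equation}\label{eq1}
\int_\Omega|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle\,dx=\lambda\int_\Omega|u|^{p-2}u\,v\,dx\qquad\mbox{for all }v\in W^{1,p}_0(\Omega).
\end{equation}

The {\it Krasnosel'ski\u{\i} genus} $i(A)$ of a nonempty symmetric subset $A$ of a normed space is the least $k$ for which there is a continuous odd map $A\to\mathbb{S}^{k-1}$, and is $+\infty$ if there is none. By composing maps, we see that
\begin{equation}\label{genus}
i(\pi(A))\ge i(A)\qquad\mbox{whenever $\pi$ is continuous and odd.}
\end{equation}
Let $\mathcal W^s_{m,p}(\Omega)$ be the family of compact symmetric sets $A\subset\widetilde W^{s,p}_0(\Omega)$ with $i(A)\ge m$ and $\|u\|_p=1$ for all $u\in A$. Define $\mathcal W^1_{m,p}(\Omega)$ in the same way, using $W^{1,p}_0(\Omega)$. The {\it variational eigenvalues} of the two problems are
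\[
\lambda^s_{m,p}(\Omega)=\inf_{A\in\mathcal W^s_{m,p}(\Omega)}\max_{u\in A}\,[u]^p_{W^{s,p}(\R^N)},\qquad
\lambda^1_{m,p}(\Omega)=\inf_{A\in\mathcal W^1_{m,p}(\Omega)}\max_{u\in A}\|\nabla u\|_p^p .
\]

\subsection{Main result}
Let $d\sigma$ be the surface measure on $\Sph$ (the counting measure if $N=1$), and set
\[
K(p,N)=\frac1p\int_{\Sph}|\langle\sigma,\mathbf e\rangle|^p\,d\sigma ,
\]
where $\mathbf e$ is any unit vector. We give a new proof of the following result of Brasco, Parini and Squassina \cite[Theorem 1.2]{BPS}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary, let $1<p<\infty$, and let $m\ge1$ be an integer. Then
\begin{equation}\label{limit}
\lim_{s\nearrow1}(1-s)\,\lambda^s_{m,p}(\Omega)=K(p,N)\,\lambda^1_{m,p}(\Omega).
\end{equation}
Further, let $s_k\nearrow1$ and let $u_k$ be an eigenfunction of $(-\Delta_p)^{s_k}$ with eigenvalue $\lambda^{s_k}_{m,p}(\Omega)$ and $\|u_k\|_p=1$. Then there are an eigenfunction $u$ of $-\Delta_p$, with eigenvalue $\lambda^1_{m,p}(\Omega)$ and $\|u\|_p=1$, and a subsequence along which
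\begin{equation}\label{limitu}
[u_k-u]_{W^{t,q}(\R^N)}\to0\qquad\mbox{for all $p\le q<\infty$ and all $0<t<p/q$.}
\end{equation}
\end{theorem}

To describe the argument, we introduce the energies
\[
E_s(u)=(1-s)\,[u]^p_{W^{s,p}(\R^N)},\qquad E_1(u)=K(p,N)\,\|\nabla u\|_p^p=\frac1p\int_{\Sph}\|\langle\nabla u,\sigma\rangle\|_p^p\,d\sigma ,
\]
and the finite difference version of $E_1$,
\[
D_u(r)=\frac1p\int_{\Sph}\Big\|\frac{\delta_{r\sigma}u}{r}\Big\|_p^p\,d\sigma,\qquad r>0 .
\]
In polar coordinates,
\begin{equation}\label{polar}
E_s(u)=a\int_0^\infty D_u(r)\,r^{a-1}\,dr,\qquad\mbox{where } a=p\,(1-s).
\end{equation}
The main point is that, for $s$ close to $1$, this integral controls each single scale with constant one:
\begin{equation}\label{key}
R^{\,p(1-s)}\,D_u(R)\le E_s(u)\qquad\mbox{for every }R>0 .
\end{equation}
For fixed $R$, the left-hand side is continuous on $L^p$. We can therefore let $s\nearrow1$ along a convergent sequence of functions, and then let $R\searrow 0$, without losing the constant $K(p,N)$. Averaging \eqref{key} over a ball gives the only other fractional inequalities that we need from below.

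\begin{remark}[Earlier proofs]
In \cite{BPS}, the $\Gamma$-convergence of the energies is obtained by blow-up, using a cell problem, a fractional Hardy inequality and a covering theorem. The limit \eqref{limit} is then deduced from the results of Degiovanni and Marzocchi \cite{DM}. The proof of \eqref{limitu} uses an interpolation inequality and separate $L^\infty$ estimates for $p<N$, $p=N$ and $p>N$. These rest on the Maz'ya--Shaposhnikova inequality, Moser's iteration and Campanato's theorem.

Fern\'andez Bonder, Silva and Spedaletti \cite{FBSS} derive \eqref{limit} from an abstract theorem, modelled on that of Champion and De Pascale \cite{CDP}. They take the $\Gamma$-convergence and the uniform fractional estimates from Bourgain, Brezis and Mironescu \cite{BBM} (see also Ponce \cite{Po}), and refer to \cite{BPS} for the eigenfunctions. Fern\'andez Bonder and Salort \cite{FBS} identify the $L^p$ limits of eigenfunctions by combining the same $\Gamma$-convergence with a monotonicity argument.

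The proof below uses none of these results, nor the Bourgain--Brezis--Mironescu formula. It treats all $p$ and $N$ at once.
\end{remark}

\begin{remark}[Borrowed ideas]
Subadditivity of $h\mapsto\|\delta_hu\|_p$ is already exploited in the compactness theorem of \cite{BBM}, and \eqref{key} with a constant $C(N,p)$ follows from \cite[Lemma A.1]{BLP}. The simplification here comes from proving \eqref{key} directly with constant one. There is a parallel with normalized interpolation norms, which dominate the $K$-functional at each scale. Limit formulas are studied from that point of view by Milman \cite{Mi}, and $\Gamma$-convergence and compactness by Dom\'inguez and Milman \cite{DoMi}.

The remaining devices are classical. The mollification in Section \ref{sec:comp} is an idea of Stein, reported in \cite{Br1} and used in \cite{Po}. The differential inequality in Proposition \ref{prop:bound} is that of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}, which Lindqvist \cite{Li} applied to eigenfunctions of $-\Delta_p$; see \cite{FP} for level set estimates at fixed $s$. The map $P$ in Section \ref{sec:values} is Schauder's projection, and finite-dimensional reductions of this kind also underlie \cite{CDP,DM,FBSS}.
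\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prel} contains the proof of \eqref{key}, an upper bound for $E_s$ and the $L^\infty$ estimate. Sequences with bounded energy are studied in Section \ref{sec:comp}, and Theorem \ref{main} follows in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

We set $s_0=1-1/p$, so that $0<a\le1$ in \eqref{polar} when $s_0\le s<1$. The letter $C$ stands for constants depending only on $N$ and $p$, and $B_R$ is the ball of radius $R$ centered at the origin. Apart from basic real and functional analysis, we use the following textbook facts.
\begin{itemize}
\item[(F1)] A bounded family in $L^p(\R^N)$, whose elements vanish outside $\Omega$ and satisfy $\|\delta_hu\|_p\to0$ uniformly as $h\to0$, is relatively compact \cite[Theorem 4.26]{Br2}.
\item[(F2)] The space $W^{1,p}_0(\Omega)$, normed by $\|\nabla u\|_p$, embeds compactly in $L^p(\Omega)$ \cite[Chapter 6]{AF}.
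\item[(F3)] Since $\Omega$ is Lipschitz, a function in $W^{1,p}(\R^N)$ which vanishes almost everywhere outside $\Omega$ belongs to $W^{1,p}_0(\Omega)$ \cite[Theorem 5.29]{AF}.
\item[(F4)] The unit sphere of an $m$-dimensional normed space has genus $m$ (the Borsuk--Ulam theorem).
\end{itemize}
By (F2) and (F4), we have $0<\lambda^1_{m,p}(\Omega)<\infty$.

\subsection{Inequalities for finite differences}

\begin{proposition}[Control of a single scale]\label{prop:key}
Inequality \eqref{key} holds for all $s_0\le s<1$ and $u\in L^p(\R^N)$.
\end{proposition}

\begin{proof}
We may assume $E_s(u)<\infty$. The function $D=D_u$ is continuous on $(0,\infty)$, and $rD(r)$ is integrable near $0$ by \eqref{polar}. For $0<r<R$,
\[
\frac{\delta_{R\sigma}u}{R}=\frac rR\,\frac{\delta_{r\sigma}u}{r}+\frac{R-r}{R}\,\frac{(\delta_{(R-r)\sigma}u)(\cdot+r\sigma)}{R-r}.
\]
Since $\|\cdot\|_p^p$ is convex and translation invariant, this gives
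\[
R\,D(R)\le r\,D(r)+(R-r)\,D(R-r).
\]
Integrating over $r\in(0,R)$, we find
\[
D(R)\le M(R):=\frac{2}{R^2}\int_0^R r\,D(r)\,dr\qquad\mbox{for every }R>0 .
\]
Hence $M'(R)=2\,(D(R)-M(R))/R\le0$, and so
\begin{equation}\label{mono}
M(\rho)\ge M(R)\ge D(R)\qquad\mbox{for }0<\rho\le R .
\end{equation}
Now multiply the identity $r^{a-2}=R^{a-2}+(2-a)\int_r^R\rho^{a-3}\,d\rho$ by $rD(r)$ and integrate over $(0,R)$. By Tonelli's theorem and \eqref{mono},
\[
\begin{split}
\int_0^RD(r)\,r^{a-1}\,dr&=\frac{R^a}{2}\,M(R)+\frac{2-a}{2}\int_0^RM(\rho)\,\rho^{a-1}\,d\rho\\
&\ge\Big(\frac12+\frac{2-a}{2a}\Big)R^aD(R)=\frac{R^aD(R)}{a}.
\end{split}
\]
In view of \eqref{polar}, this proves \eqref{key}.
\end{proof}

\begin{corollary}[Translation and Poincar\'e inequalities]
Let $s_0\le s<1$ and $u\in\widetilde W^{s,p}_0(\Omega)$. Then
\begin{align}
\|\delta_hu\|_p^p&\le C\,|h|^{sp}\,E_s(u)\qquad\mbox{for every }h\in\R^N,\label{transl}\\
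\|u\|_p^p&\le C\,|\{u\ne0\}|^{sp/N}\,E_s(u).\label{poinc}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{key} we have $r^pD_u(r)\le r^{sp}E_s(u)$. Thus, for every $R>0$,
\begin{equation}\label{ball}
\frac1{|B_R|}\int_{B_R}\|\delta_zu\|_p^p\,dz=\frac p{|B_R|}\int_0^Rr^{N-1+p}D_u(r)\,dr\le C\,R^{sp}\,E_s(u).
\end{equation}
For $h\neq 0$, average the inequality $\|\delta_hu\|_p^p\le2^{p-1}(\|\delta_zu\|_p^p+\|\delta_{h-z}u\|_p^p)$ over $z\in B_{|h|}$. Both $z$ and $h-z$ lie in $B_{2|h|}$, so \eqref{ball} with $R=2|h|$ gives \eqref{transl}.

For $u\neq 0$, choose $R$ with $|B_R|=2\,|\{u\ne0\}|$. For each $x$, the function $z\mapsto u(x+z)$ vanishes on at least half of $B_R$. Therefore
\[
|u(x)|^p\le\frac2{|B_R|}\int_{B_R}|\delta_zu(x)|^p\,dz .
\]
Integrating in $x$ and using \eqref{ball}, we get \eqref{poinc}.
\end{proof}

\subsection{From local to nonlocal}

\begin{lemma}\label{lm:upper}
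For $0<s<1$ and $u\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{upper}
E_s(u)\le E_1(u)+C\,\frac{1-s}{s}\,\|u\|_p^p .
\end{equation}
In particular, $W^{1,p}_0(\Omega)$ embeds continuously in $\widetilde W^{s,p}_0(\Omega)$.
\end{lemma}

\begin{proof}
The fundamental theorem of calculus and the density of smooth functions give $\|\delta_{r\sigma}u\|_p\le r\,\|\langle\nabla u,\sigma\rangle\|_p$. Thus $D_u(r)\le E_1(u)$. We also have $D_u(r)\le C\,r^{-p}\|u\|_p^p$. In \eqref{polar}, use the first bound for $r\le1$ and the second for $r>1$.
\end{proof}

\subsection{A uniform bound for eigenfunctions}

\begin{proposition}\label{prop:bound}
Let $s_0\le s<1$, and let $u$ be an eigenfunction of $(-\Delta_p)^s$ with eigenvalue $\lambda$. If $\|u\|_p=1$ and $(1-s)\lambda\le L$, then $\|u\|_\infty$ is bounded by a constant depending only on $N$, $p$ and $L$.
\end{proposition}

\begin{proof}
For $\ell\ge1$, set
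\[
w=(u-\ell)_+,\qquad \mu(\ell)=|\{u>\ell\}|,\qquad Y(\ell)=\int_\Omega w\,dx=\int_\ell^\infty\mu(\tau)\,d\tau .
\]
Since $\|u\|_p=1$, we have $\mu(\ell)\le\ell^{-p}\le1$ and $Y(\ell)\le1$. The map $\tau\mapsto(\tau-\ell)_+$ is nondecreasing, $1$-Lipschitz and vanishes at $0$. Hence $w\in\widetilde W^{s,p}_0(\Omega)$ and
\[
|w(x)-w(y)|^p\le|u(x)-u(y)|^{p-2}(u(x)-u(y))(w(x)-w(y)).
\]
Taking $v=w$ in \eqref{eqs}, we get $E_s(w)\le L\int_{\{u>\ell\}}u^p\,dx$. On $\{u>\ell\}$ we have $u=w+\ell$, so \eqref{poinc} yields
\[
\|w\|_p\le C_1\,\mu(\ell)^\gamma\big(\|w\|_p+\ell\,\mu(\ell)^{1/p}\big),\qquad\mbox{with }\gamma=\frac{s_0}{N}\mbox{ and }C_1=C_1(N,p,L).
\]
Fix $\ell_0=\ell_0(N,p,L)\ge1$ such that $C_1\ell_0^{-p\gamma}\le1/2$. For $\ell\ge\ell_0$, the first term on the right can be absorbed, and H\"older's inequality gives
\begin{equation}\label{ode}
Y(\ell)\le\mu(\ell)^{1-1/p}\,\|w\|_p\le2\,C_1\,\ell\,\mu(\ell)^{1+\gamma}.
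\end{equation}

Put $\beta=\gamma/(1+\gamma)$, and suppose that $Y(\ell_1)>0$ for some $\ell_1>\ell_0$. Then $Y^\beta$ is Lipschitz on $[\ell_0,\ell_1]$. By \eqref{ode}, almost everywhere on this interval,
\[
-(Y^\beta)'(\ell)=\beta\,Y(\ell)^{\beta-1}\mu(\ell)\ge\beta\,(2\,C_1\ell)^{\beta-1}.
\]
Integrating, we obtain $(2C_1)^{\beta-1}(\ell_1^\beta-\ell_0^\beta)\le Y(\ell_0)^\beta\le1$. It follows that
\[
u\le\big(\ell_0^\beta+(2C_1)^{1-\beta}\big)^{1/\beta}\qquad\mbox{almost everywhere.}
\]
The same argument applies to $-u$.
\end{proof}

\section{A compactness result}\label{sec:comp}

\begin{proposition}\label{prop:comp}
Let $s_k\nearrow1$, and let $u_k\in\widetilde W^{s_k,p}_0(\Omega)$ satisfy $\limsup_kE_{s_k}(u_k)\le L<\infty$. Then a subsequence converges in $L^p$ to a function $u\in W^{1,p}_0(\Omega)$ with $E_1(u)\le L$.
\end{proposition}

\begin{proof}
We may assume $s_k\ge s_0$ and $E_{s_k}(u_k)\le L+1$. The sequence is bounded in $L^p$ by \eqref{poinc}. By \eqref{transl}, we have $\|\delta_hu_k\|_p^p\le C(L+1)|h|^{s_0p}$ for $|h|\le1$. So (F1) provides a subsequence converging in $L^p$ to some $u$, which vanishes outside $\Omega$. Along this subsequence, \eqref{key} gives
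\[
D_u(R)=\lim_{k\to\infty}R^{\,p(1-s_k)}D_{u_k}(R)\le L\qquad\mbox{for every }R>0 .
\]
Let $u^\varepsilon$ be the convolution of $u$ with a standard mollifier. Then $\|\delta_hu^\varepsilon\|_p\le\|\delta_hu\|_p$ for all $h$, and so $D_{u^\varepsilon}\le L$. Since $u^\varepsilon$ is smooth, Fatou's lemma gives
\[
E_1(u^\varepsilon)\le\liminf_{R\searrow0}D_{u^\varepsilon}(R)\le L .
\]
Now let $\varepsilon\searrow0$. As $p>1$, weak compactness and lower semicontinuity of the norm show that $u\in W^{1,p}(\R^N)$ and $E_1(u)\le L$. Finally, $u\in W^{1,p}_0(\Omega)$ by (F3).
\end{proof}

\begin{remark}
Proposition \ref{prop:comp} and Lemma \ref{lm:upper} give, respectively, the $\liminf$ and $\limsup$ inequalities of the $\Gamma$-convergence result \cite[Theorem 3.1]{BPS}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We abbreviate $\Lambda_s=(1-s)\,\lambda^s_{m,p}(\Omega)$ for $s<1$, and $\Lambda_1=K(p,N)\,\lambda^1_{m,p}(\Omega)$. Then
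\[
\Lambda_s=\inf_{A\in\mathcal W^s_{m,p}(\Omega)}\max_AE_s\qquad\mbox{for }0<s\le1 .
\]

\subsection{Convergence of the eigenvalues}\label{sec:values}
The embedding of Lemma \ref{lm:upper} and \eqref{genus} show that $\mathcal W^1_{m,p}(\Omega)\subset\mathcal W^s_{m,p}(\Omega)$. Hence, by \eqref{upper},
\[
\Lambda_s\le\Lambda_1+C\,\frac{1-s}{s},\qquad\mbox{and so}\qquad\limsup_{s\nearrow1}\Lambda_s\le\Lambda_1 .
\]

For the opposite bound, fix $L>\liminf_{s\nearrow1}\Lambda_s$ and $0<\varepsilon<1$. Choose $s_k\nearrow1$, with $s_k\ge s_0$, and sets $A_k\in\mathcal W^{s_k}_{m,p}(\Omega)$ on which $E_{s_k}\le L$. The set
\[
\mathcal B=\{v\in W^{1,p}_0(\Omega):E_1(v)\le L\}
\]
is convex and symmetric, and it is totally bounded in $L^p$ by (F2). So there is a finite symmetric set $F\subset\mathcal B$ such that
\[
\mathcal B\subset U:=\big\{u\in L^p(\Omega):\|u-v\|_p<\varepsilon\mbox{ for some }v\in F\big\}.
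\]
We have $A_k\subset U$ for some $k$. Otherwise we could pick $u_k\in A_k\setminus U$ for every $k$. By Proposition \ref{prop:comp}, a subsequence would converge in $L^p$ to a point of $\mathcal B$, which is impossible because $U$ is open.

For $u\in U$, define
\[
P(u)=\frac{\sum_{v\in F}(\varepsilon-\|u-v\|_p)_+\,v}{\sum_{v\in F}(\varepsilon-\|u-v\|_p)_+}.
\]
The map $P$ is continuous from $U$ to $W^{1,p}_0(\Omega)$ because $F$ is finite, and it is odd because $F=-F$. Moreover, $P(u)$ is a convex combination of points of $\mathcal B$ at distance less than $\varepsilon$ from $u$. Therefore
\[
E_1(P(u))\le L\qquad\mbox{and}\qquad\|P(u)\|_p\ge1-\varepsilon\qquad\mbox{for }u\in A_k .
\]
By \eqref{poinc}, $\widetilde W^{s_k,p}_0(\Omega)$ embeds continuously in $L^p(\Omega)$. Thus $\pi(u)=P(u)/\|P(u)\|_p$ is a continuous odd map from $A_k$ to $W^{1,p}_0(\Omega)$. By \eqref{genus}, we have $\pi(A_k)\in\mathcal W^1_{m,p}(\Omega)$, whence
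\[
\Lambda_1\le\max_{\pi(A_k)}E_1\le\frac{L}{(1-\varepsilon)^p}.
\]
Letting $\varepsilon\searrow0$ and $L\searrow\liminf_{s\nearrow1}\Lambda_s$, we obtain \eqref{limit}.

\subsection{Convergence of the eigenfunctions}
Let $s_k$ and $u_k$ be as in the theorem, and write $\lambda=\lambda^1_{m,p}(\Omega)$. We may assume $s_k\ge s_0$. Testing \eqref{eqs} with $u_k$ gives $E_{s_k}(u_k)=\Lambda_{s_k}$, which tends to $\Lambda_1$. By Proposition \ref{prop:comp}, we can pass to a subsequence such that $u_k\to u$ in $L^p$, where
\[
u\in W^{1,p}_0(\Omega),\qquad\|u\|_p=1,\qquad\|\nabla u\|_p^p\le\lambda .
\]
This subsequence is fixed from now on.

We first show that $u$ is an eigenfunction. For $v\in W^{1,p}_0(\Omega)$, equation \eqref{eqs} and H\"older's inequality give
\[
\Lambda_{s_k}\int_\Omega|u_k|^{p-2}u_k\,v\,dx\le\Lambda_{s_k}^{1-1/p}\,E_{s_k}(v)^{1/p}.
\]
We have $|u_k|^{p-2}u_k\to|u|^{p-2}u$ in $L^{p/(p-1)}$, and $\limsup_kE_{s_k}(v)\le E_1(v)$ by \eqref{upper}. Since $\Lambda_1=K(p,N)\lambda>0$, we get in the limit
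\[
J(v):=\|\nabla v\|_p-\lambda^{1/p}\int_\Omega|u|^{p-2}u\,v\,dx\ge0\qquad\mbox{for all }v\in W^{1,p}_0(\Omega).
\]
But $J(u)=\|\nabla u\|_p-\lambda^{1/p}\le0$. So $\|\nabla u\|_p^p=\lambda$, and $u$ minimizes $J$. Consequently, for all $v\in W^{1,p}_0(\Omega)$,
\[
0=\frac{d}{d\tau}J(u+\tau v)\Big|_{\tau=0}=\lambda^{1/p-1}\int_\Omega|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle\,dx-\lambda^{1/p}\int_\Omega|u|^{p-2}u\,v\,dx ,
\]
which is \eqref{eq1}.

It remains to prove \eqref{limitu}. Put $v_k=u_k-u$. By Proposition \ref{prop:bound}, there is $H$ such that $\|u_k\|_\infty\le H$ for all $k$, and then also $\|u\|_\infty\le H$. For $p\le q<\infty$ and $0<t<p/q$, it follows that
\begin{equation}\label{last}
[v_k]^q_{W^{t,q}(\R^N)}\le(4H)^{q-p}\int_{\R^N}\frac{\|\delta_hv_k\|_p^p}{|h|^{N+tq}}\,dh .
\end{equation}
The integrand tends to $0$ for each $h\ne0$, because $\|\delta_hv_k\|_p\le2\|v_k\|_p\to0$. To dominate it, fix $\theta$ with $tq/p<\theta<1$. The energies $E_{s_k}(v_k)\le2^{p-1}(\Lambda_{s_k}+E_{s_k}(u))$ are bounded, by \eqref{upper}. We use \eqref{transl} for $|h|\le1$, and $\|\delta_hv_k\|_p\le4$ for $|h|>1$. As soon as $s_k\ge\theta$, this gives
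\[
\frac{\|\delta_hv_k\|_p^p}{|h|^{N+tq}}\le C_2\,\frac{\min\{|h|^{\theta p},1\}}{|h|^{N+tq}},
\]
with $C_2$ independent of $k$ and $h$. The right-hand side is integrable on $\R^N$, since $0<tq<\theta p$. By dominated convergence, the integral in \eqref{last} tends to $0$. This proves \eqref{limitu}, and with it Theorem \ref{main}.\qed

\begin{remark}[Other indices]
The genus entered the proof only through \eqref{genus} and the fact that $\mathcal W^1_{m,p}(\Omega)$ is nonempty. The theorem therefore holds for any index with these two properties, such as the $\mathbb Z_2$-cohomological index mentioned in \cite{BPS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams, J. J. F. Fournier, {\it Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Another look at Sobolev spaces, in {\it Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

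\bibitem{BLP} L. Brasco, E. Lindgren, E. Parini, The fractional Cheeger problem, {\it Interfaces Free Bound.} {\bf 16} (2014), 419--458.

\bibitem{BPS} L. Brasco, E. Parini, M. Squassina, Stability of variational eigenvalues for the fractional $p$-Laplacian, {\it Discrete Contin. Dyn. Syst.} {\bf 36} (2016), 1813--1845; arXiv:1503.04182.

\bibitem{Br1} H. Brezis, How to recognize constant functions. Connections with Sobolev spaces, {\it Russian Math. Surveys} {\bf 57} (2002), 693--708.

\bibitem{Br2} H. Brezis, {\it Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{CDP} T. Champion, L. De Pascale, Asymptotic behaviour of nonlinear eigenvalue problems involving $p$-Laplacian-type operators, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 137} (2007), 1179--1195.

\bibitem{DM} M. Degiovanni, M. Marzocchi, Limit of minimax values under $\Gamma$-convergence, {\it Electron. J. Differential Equations} (2014), No. 266.

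\bibitem{DoMi} O. Dom\'inguez, M. Milman, Quantitative $\Gamma$-convergence: a variational extrapolation framework, preprint (2026), arXiv:2610.06645.

\bibitem{FBS} J. Fern\'andez Bonder, A. Salort, Stability of solutions for nonlocal problems, arXiv:1910.04815.

\bibitem{FBSS} J. Fern\'andez Bonder, A. Silva, J. F. Spedaletti, Gamma convergence and asymptotic behavior for eigenvalues of nonlocal problems, arXiv:1912.01926.

\bibitem{FP} G. Franzina, G. Palatucci, Fractional $p$-eigenvalues, arXiv:1307.1789.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, {\it Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Li} P. Lindqvist, On the equation $\mathrm{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$, {\it Proc. Amer. Math. Soc.} {\bf 109} (1990), 157--164; Addendum, {\bf 116} (1992), 583--584.

\bibitem{Mi} M. Milman, Notes on limits of Sobolev spaces and the continuity of interpolation scales, {\it Trans. Amer. Math. Soc.} {\bf 357} (2005), 3425--3442.

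\bibitem{Po} A. C. Ponce, A new approach to Sobolev spaces and connections to $\Gamma$-convergence, {\it Calc. Var. Partial Differential Equations} {\bf 19} (2004), 229--255.

\end{thebibliography}

\end{document}
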